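# Budget Volumes and the Empirical Content of Revealed Preference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short geometric proof of the theorem of Crawford and Tian (2026) that the Selten Area of GARP tends to one exponentially fast in the number of goods. We rank the budget sets by volume. A violation requires a bundle chosen from a larger budget to be affordable in a smaller one. Such a bundle is also affordable at the average of the two price vectors, and the budget set at those prices has exponentially small relative volume. The proof needs no concentration inequality, enumeration of cycles or linear programming. It gives both the graph-theoretic and the Afriat form of the theorem, with prefactor $T(T-1)/2$ for $T$ observations.

## 1 Introduction

Passing a revealed preference test says little about a consumer if almost any behaviour would have passed. Crawford and Tian (2026) show that the Generalised Axiom of Revealed Preference (GARP) is in this position when goods are numerous. If price ratios are bounded and sufficiently dispersed, the fraction of choices that violate GARP falls exponentially with the number of goods.

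Their two proofs are the only ones we know of. Both represent budget shares by independent exponential random variables, compute a Laplace transform, bound its logarithm and optimise a Chernoff parameter. The first then sums over all directed cycles. The second builds a solution of the Afriat inequalities from shortest paths. This paper shows that the volume formula for a simplex can replace these steps. Once budgets are ranked by volume, a single comparison with the budget at average prices suffices.

The measure of empirical content is due to Selten (1991), and was applied to consumer choice by Beatty and Crawford (2011). The underlying model of random choice goes back to Becker (1962) and Bronars (1987). The ingredients of our argument also have precedents. Replacing two constraints by their average is the surrogate-constraint device of Glover (1968). The product in our bound is the affinity of Bhattacharyya (1943) between two products of exponential distributions, which is familiar from bounds on testing errors (Kailath, 1967). Ranking by volume amounts to ranking by geometric means of prices, and these means appear in the proof of Crawford and Tian's Lemma 1. Our contribution is to combine these ideas into a direct proof.

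## 2 Illustration

Take two goods, unit incomes, and prices $\mathbf r_1=(1,\tfrac14)$ and $\mathbf r_2=(\tfrac14,1)$. Each budget set is a triangle of area $2$. GARP can fail only if the second choice is affordable at the first prices, that is, if it lies between $(0,1)$ and $(\tfrac45,\tfrac45)$. This segment is one fifth of the second budget line. Joining it to the origin therefore gives a triangle that fills one fifth of the second budget set.

Every bundle in that triangle is affordable at both price vectors, and so also at their average $(\tfrac58,\tfrac58)$. The budget set at the average prices has area $\tfrac{32}{25}$, which is $\tfrac{16}{25}$ of the original. We have bounded $\tfrac15$ by $\tfrac{16}{25}$.

This bound is crude, but it multiplies across goods. With $n$ copies of the pair of goods, so that $K=2n$, the ratio of volumes is $(\tfrac{16}{25})^n$. At most a fraction $(\tfrac45)^K$ of choices can then violate GARP. The general proof is the same calculation.

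## 3 Preliminaries

### 3.1 Revealed Preference

We use the setting of Crawford and Tian (2026), with $K\ge2$ goods and $T\ge2$ observations. Observation $i$ consists of income-normalised prices $\mathbf r_i\in\mathbb R^K_{++}$ and a bundle $\mathbf x_i\in\mathbb R^K_+$ with $\mathbf r_i\cdot\mathbf x_i=1$. Budget shares, price ratios and mean price ratios (Carli indices) are
$$
w_i^k=r_i^kx_i^k,\qquad \rho_{ij}^k=\frac{r_i^k}{r_j^k},\qquad \bar\rho_{ij}=\frac1K\sum_{k=1}^K\rho_{ij}^k .
$$

**Definition 1 (GARP).** Write $\mathbf x_iR^0\mathbf x_j$ if $\mathbf r_i\cdot\mathbf x_j\le1$, and $\mathbf x_iP^0\mathbf x_j$ if $\mathbf r_i\cdot\mathbf x_j<1$. The data *violate GARP* if, for some $i$ and $j$, a chain of $R^0$ relations leads from $\mathbf x_i$ to $\mathbf x_j$ while $\mathbf x_jP^0\mathbf x_i$.

A *directed cycle* is a cyclically ordered list $(i_1,\dots,i_L)$ of $L\ge2$ distinct observations, with the convention $i_{L+1}=i_1$. The number of directed cycles is
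$$
C_T=\sum_{L=2}^T\binom TL(L-1)!\ \ge\ \binom T2 .
$$

We quote one result, which is used only to restate Theorem 2 in terms of a linear program.

**Afriat's Theorem** (Afriat, 1967; Diewert, 1973; Varian, 1982). *The data satisfy GARP if and only if there are numbers $U_i$ and $\lambda_i>0$ such that $U_i\le U_j+\lambda_j(\mathbf r_j\cdot\mathbf x_i-1)$ for all $i,j$.*

### 3.2 Selten's Area measure

**Definition 2 (Selten Area).** For given prices, the *Area* $A_K$ is the probability that GARP holds when the share vectors $\mathbf w_1,\dots,\mathbf w_T$ are independent and uniform on the unit simplex.

For $\mathbf q\in\mathbb R^K_{++}$, the budget set $B(\mathbf q)=\{\mathbf x\in\mathbb R^K_+:\mathbf q\cdot\mathbf x\le1\}$ is a simplex with intercepts $1/q^k$. Its volume is
$$
V(\mathbf q)=\frac{1}{K!\,\prod_{k=1}^K q^k}. \tag{1}
$$
The following observation links probabilities to these volumes.

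**Lemma 1 (Enclosing budget).** *For every observation $j$ and every $\mathbf q\in\mathbb R^K_{++}$,*
$$
\mathbb P(\mathbf q\cdot\mathbf x_j\le1)\le \frac{V(\mathbf q)}{V(\mathbf r_j)} .
$$

*Proof.* See Appendix A.1.

## 4 Revealed Preference in High Dimensions

Consider a sequence of price systems indexed by $K$. The assumptions in both theorems below are those of Crawford and Tian.

### 4.1 Graph-theoretic approach

**Theorem 1 (Vanishing content of GARP).** *Fix $T\ge2$ and assume the following.*

*(A1) Boundedness. For some constants $0<a\le b<\infty$, every ratio $\rho_{ij}^k$ with $i\ne j$ lies in $[a,b]$, whatever the value of $K$.*

*(A2) Price dispersion. There are $\varepsilon>0$ and $K_0$ such that, for $K\ge K_0$, every directed cycle satisfies $\max_\ell\bar\rho_{i_\ell i_{\ell+1}}\ge1+\varepsilon$.*

*Then, for $K\ge K_0$,*
$$
A_K\ \ge\ 1-\binom T2e^{-c_1K}\ \ge\ 1-C_T\,e^{-c_1K},\qquad c_1=\frac{\varepsilon^2}{2(1+b)^2}.
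$$
*In particular, $A_K\to1$ as $K\to\infty$.*

*Proof.* See Appendix A.2.

This contains Theorem 1 of Crawford and Tian, which asserts the bound with prefactor $C_T$ for some $c_1>0$ depending only on $a,b,\varepsilon$. They allow $\varepsilon$ and $K_0$ to vary with the cycle, which makes no difference because there are finitely many cycles. The restriction $K\ge K_0$ is implicit in their statement, since their proof applies A2 at the given $K$.

The ranking by volume has an economic meaning. By (1), $V$ is proportional to the indirect utility of the Cobb–Douglas consumer with utility $\prod_k x^k$, whose demand is the mean demand of a uniformly random chooser. The proof shows that, outside an event of exponentially small probability, every revealed preference comparison agrees with this consumer's ranking of the budgets. Comparisons that agree with a single ranking cannot form a cycle.

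The argument uses A2 only for cycles of length two, and it does not use independence across observations. It also allows $T$ to grow: if $b$ and $\varepsilon$ stay fixed, then $A_K\to1$ whenever $T=o(e^{c_1K/2})$.

The value of $c_1$ is not part of Crawford and Tian's statement, but their proof gives $\varepsilon^2/(4(b-a)^2)$. Our value is larger when $\sqrt2\,(b-a)>1+b$ and smaller when this inequality is reversed. For completeness, Appendix A.4 recovers their value from Lemma 1 as well.

### 4.2 The Afriat Linear Program

Crawford and Tian's second theorem needs no separate construction.

**Theorem 2 (Vanishing probability of LP infeasibility).** *Fix $T\ge2$, assume A1, and put $\beta=\min\{b,1/a\}$. Assume also the following.*

*(A2′) Positive chain sums. There are $\eta>0$ and $K_0$ such that, for $K\ge K_0$, every directed cycle satisfies $\sum_\ell(\bar\rho_{i_\ell i_{\ell+1}}-1)\ge\eta$.*

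*Then, for $K\ge K_0$,*
$$
A_K=\mathbb P(\text{the Afriat inequalities are feasible})\ \ge\ 1-\binom T2e^{-c_2K},\qquad c_2=\frac{\eta\beta}{2(1+\beta)^2}.
$$

*Proof.* See Appendix A.3.

The prefactor is half that of their Theorem 2. The exponent $c_2$ does not depend on $T$, and it is at least $8T^2$ times the one obtained in their proof (Appendix A.4).

## 5 Concluding Remarks

GARP loses its empirical content because different budget sets overlap very little in high dimensions. Their intersection lies inside the budget set at average prices. Relative to the larger of the two budgets, the volume of that set is at most a product over goods of the ratio of the geometric to the arithmetic mean of the two prices. Every good whose normalised price changes contributes a factor below one.

The resulting bound, inequality (3) below, holds for all positive prices and all $K$ and $T$. It can be computed from prices alone, and so can show that a proposed design has little power before any choices are observed.

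## References

Afriat, S. N. (1967). The construction of utility functions from expenditure data. *International Economic Review* 8, 67–77.

Beatty, T. K. M. and I. Crawford (2011). How demanding is the revealed preference approach to demand? *American Economic Review* 101, 2782–2795.

Becker, G. S. (1962). Irrational behavior and economic theory. *Journal of Political Economy* 70, 1–13.

Bhattacharyya, A. (1943). On a measure of divergence between two statistical populations defined by their probability distributions. *Bulletin of the Calcutta Mathematical Society* 35, 99–109.

Bronars, S. G. (1987). The power of nonparametric tests of preference maximization. *Econometrica* 55, 693–698.

Crawford, I. and L. Tian (2026). The empirical content of revealed preference in high dimensions. arXiv:2605.29361.

Diewert, W. E. (1973). Afriat and revealed preference theory. *Review of Economic Studies* 40, 419–425.

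Glover, F. (1968). Surrogate constraints. *Operations Research* 16, 741–749.

Kailath, T. (1967). The divergence and Bhattacharyya distance measures in signal selection. *IEEE Transactions on Communication Technology* 15, 52–60.

Selten, R. (1991). Properties of a measure of predictive success. *Mathematical Social Sciences* 21, 153–167.

Varian, H. R. (1982). The nonparametric approach to demand analysis. *Econometrica* 50, 945–973.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

The bundle $\mathbf x_j$ is an invertible linear image of $\mathbf w_j$, so it is uniform on the face $F=\{\mathbf x\in\mathbb R^K_+:\mathbf r_j\cdot\mathbf x=1\}$. Cones with a common apex and with bases in a common hyperplane have volumes proportional to their bases. The cone joining the origin to $F$ is $B(\mathbf r_j)$, so the cone joining the origin to $F\cap B(\mathbf q)$ has volume $\mathbb P(\mathbf q\cdot\mathbf x_j\le1)\,V(\mathbf r_j)$. This second cone lies inside $B(\mathbf q)$. ∎

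### A.2 Proof of Theorem 1

*Rank the budgets.* Number the observations so that $V(\mathbf r_1)\le\dots\le V(\mathbf r_T)$. A violation of GARP is a closed chain of $R^0$ relations, at least one of them strict. A strict relation joins distinct observations, so the index changes along the chain and must at some step increase. Hence a violation requires $\mathbf r_i\cdot\mathbf x_j\le1$ for some $i<j$.

*Average the prices.* Fix $i<j$ and let $\mathbf q=\tfrac12(\mathbf r_i+\mathbf r_j)$. Since $\mathbf r_j\cdot\mathbf x_j=1$, the inequality $\mathbf r_i\cdot\mathbf x_j\le1$ is equivalent to $\mathbf q\cdot\mathbf x_j\le1$. Lemma 1, the ranking and (1) give
$$
\mathbb P(\mathbf r_i\cdot\mathbf x_j\le1)\ \le\ \frac{V(\mathbf q)}{V(\mathbf r_j)}\ \le\ \frac{V(\mathbf q)}{\sqrt{V(\mathbf r_i)V(\mathbf r_j)}}\ =\ \prod_{k=1}^K\frac{2\sqrt{r_i^kr_j^k}}{r_i^k+r_j^k}\ =:\ H_{ij}. \tag{2}
$$
Summing over pairs,
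$$
1-A_K\le\sum_{i<j}H_{ij}. \tag{3}
$$

*Bound the product.* The expression $H_{ij}$ is symmetric in $i$ and $j$. Taking $\boldsymbol\rho$ to be either $\boldsymbol\rho_{ij}$ or $\boldsymbol\rho_{ji}$, and using $1-s\le e^{-s}$, we have
$$
H_{ij}^2=\prod_{k=1}^K\left[1-\Big(\frac{\rho^k-1}{\rho^k+1}\Big)^2\right]\le\exp\left[-\sum_{k=1}^K\Big(\frac{\rho^k-1}{\rho^k+1}\Big)^2\right]. \tag{4}
$$
By A2 for the cycle $(i,j)$, one of the two choices has mean $\bar\rho\ge1+\varepsilon$. For that choice, A1 and the Cauchy–Schwarz inequality give
$$
\sum_{k=1}^K\Big(\frac{\rho^k-1}{\rho^k+1}\Big)^2\ \ge\ \frac{K(\bar\rho-1)^2}{(1+b)^2}\ \ge\ 2c_1K .
$$
Thus $H_{ij}\le e^{-c_1K}$, and (3) gives the theorem. ∎

### A.3 Proof of Theorem 2

The equality is Afriat's Theorem. Inequalities (3) and (4) were derived without assumptions on prices, so it remains to bound the sum in (4).

Let $\boldsymbol\rho=\boldsymbol\rho_{ij}$. By A1, both $\rho^k$ and $1/\rho^k$ are at most $\beta$. Hence $(1+\rho^k)^2/\rho^k\le(1+\beta)^2/\beta$, and
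$$
\sum_{k}\Big(\frac{\rho^k-1}{\rho^k+1}\Big)^2\ \ge\ \frac{\beta}{(1+\beta)^2}\sum_k\frac{(\rho^k-1)^2}{\rho^k}\ =\ \frac{\beta K}{(1+\beta)^2}\,(\bar\rho_{ij}+\bar\rho_{ji}-2)\ \ge\ 2c_2K .
$$
The last step is A2′ for the cycle $(i,j)$. Thus $H_{ij}\le e^{-c_2K}$, and (3) gives the theorem. ∎

### A.4 Comparison of constants

The proofs above do not depend on this subsection.

*The exponent in Theorem 1.* Let $M=b-a$. Since $\rho_{ij}^k\rho_{ji}^k=1$, we have $a\le1\le b$. Therefore $|\rho_{ij}^k-1|\le M$ and $\varepsilon\le M$.

Take a pair with $\bar\rho_{ij}\ge1+\varepsilon$, and set
$$
t=\frac{\varepsilon}{2M^2},\qquad u_k=t(\rho_{ij}^k-1),\qquad \mathbf q=\mathbf r_j+t(\mathbf r_i-\mathbf r_j).
$$
Then $|u_k|\le\tfrac12$ and $q^k=r_j^k(1+u_k)>0$. Moreover, $\mathbf r_i\cdot\mathbf x_j\le1$ implies $\mathbf q\cdot\mathbf x_j\le1$. Lemma 1 and the inequality $\log(1+u)\ge u-u^2$ for $|u|\le\tfrac12$ give
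$$
\mathbb P(\mathbf r_i\cdot\mathbf x_j\le1)\le\prod_k(1+u_k)^{-1}\le e^{-Kt\varepsilon+Kt^2M^2}=e^{-K\varepsilon^2/(4M^2)} .
$$
The product here is the one that Crawford and Tian reach by a Laplace transform, and the choice of $t$ and the estimate are theirs. Lemma 1 is thus a geometric counterpart of their Chernoff step.

By A2 we can select one such pair on each directed cycle. A violation requires $\mathbf r_i\cdot\mathbf x_j\le1$ for some selected pair, so
$$
A_K\ge1-\min\{C_T,\,T(T-1)\}\,e^{-K\varepsilon^2/(4(b-a)^2)} .
$$

*The exponent in Theorem 2.* Their proof gives $c_2'=\eta_0^2/(4(b-a+\eta_0)^2)$, where $\eta_0=\eta/(2T)$. Applying A2′ to a cycle of length two shows that $\eta\le(\beta-1)^2/\beta$. Also $b-a\ge\beta-1/\beta$. Together these give $\eta/(b-a)^2\le\beta/(1+\beta)^2$, and so
$$
c_2'\le\frac{\eta^2}{16T^2(b-a)^2}\le\frac{\eta\beta}{16T^2(1+\beta)^2}=\frac{c_2}{8T^2}.
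$$
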